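\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ghdim}{gh.dim.}
\DeclareMathOperator{\fdim}{flat\ dim.}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Etwo}{\mathbb{E}_{2}}
\newcommand{\op}{\textup{op}}

\begin{document}

\title{Saturated categories of infinite ghost dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the converse of the representability theorem of Bondal
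and Van den Bergh is false. There is a proper dg algebra over $\C$
whose category of perfect modules is saturated in the sense of Bondal
and Kapranov, but has no strong generator. In particular it is not
smooth, so the two meanings of ``saturated'' in noncommutative geometry
are different. We detect the failure of strong generation on a
noncompact module, using the flat dimension of Hovey and Lockridge.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cat{T}$ be a triangulated category over $\C$ that is
\textbf{Ext-finite}, so that $\bigoplus_{i}\Hom (A,B[i])$ is always
finite-dimensional. A cohomological or homological functor $H$ from
$\cat{T}$ to vector spaces has \textbf{finite type} if
$\bigoplus_{i}H(A[i])$ is finite-dimensional for every $A$. Bondal and
Kapranov~\cite{BK} call $\cat{T}$ \textbf{saturated} if all such
functors, of both variances, are representable. Bondal and Van den
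Bergh~\cite{BVdB} proved that an idempotent complete $\cat{T}$ is
saturated as soon as it has a \textbf{strong generator}. This is an
object from which all others can be built using finite sums, shifts,
retracts and a bounded number of cones. Equivalently, $\cat{T}$ has
finite dimension in the sense of Rouquier~\cite{Rouquier}.

Suppose now that $\cat{T}$ is the category $\Perf E$ of compact modules
over a dg algebra $E$. It is Ext-finite when $E$ is \textbf{proper},
that is, when $H^{*}E$ is finite-dimensional. It has a strong generator
when $E$ is also \textbf{smooth}, that is, compact as a bimodule. So for
proper $E$ we have
\[
E \text{ is smooth}\ \Longrightarrow\ \Perf E \text{ has a strong
generator}\ \Longrightarrow\ \Perf E \text{ is saturated}.
\]
Smooth and proper dg categories are themselves called
saturated~\cite{KS,TV}, and this raises the question of whether the two
uses of the word agree. Must a saturated category with a generator be
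smooth? Must it at least have a strong generator? The same questions can
be put in the language of Kuznetsov and Shinder~\cite{KuSh}, who study
the categories that contain all of their homologically
finite-dimensional modules.

The answers are yes whenever $\Perf E$ embeds in a smooth and proper
category, because a saturated subcategory is admissible. By
Orlov~\cite{Orlov} this covers finite-dimensional dg algebras, and by
Raedschelders and Stevenson~\cite{RS} it covers connective proper ones.
Efimov~\cite{Efimov} showed that some proper dg algebras have no such
embedding, so the argument cannot work in general. As far as we know,
both questions have remained open.

In this paper we answer both in the negative. Our tool is the
\textbf{ghost dimension} of Hovey and Lockridge~\cite{HL}. It is defined
using compact modules, but their main observation is that it is also the
supremum of the flat dimensions of \emph{all} modules. For proper $E$,
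there is a strong generator exactly when the ghost dimension is finite.
On the other hand, representability of cohomological functors says only
that modules with finite-dimensional cohomology have finite flat
dimension. What we need, then, is an algebra that has modules of
infinite flat dimension, all of them large.

We start with a projective K3 surface $X$, and take the quotient of its
derived category by a very general Hochschild class $w\in\HH^{2}(X)$.
The result carries a natural ghost endomorphism $u$, and $u$ can be
surjective on a nonzero object of the heart only if $w$ vanishes on a
nonzero sheaf. Now $w$ vanishes on the sheaf of rational functions, but
on no nonzero coherent sheaf. The first fact leads to infinite ghost
dimension, and the second to saturation. The precise result is
Theorem~\ref{thm-summary}.

One should picture this quotient as the category of torsion objects on a
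formal noncommutative deformation of $X$ over $\C[[u]]$, though we never
use that description. The formalism behind it is well known; see
Lurie~\cite[Section~5.3]{DAGX} and Blanc, Katzarkov and
Pandit~\cite{BKP}. The role of $w$ as the obstruction to deforming an
object is due to Lowen~\cite{Lowen} and Toda~\cite{Toda}. The idea of
deforming a K3 surface formally so that few objects survive comes from
Huybrechts, Macr\`{\i} and Stellari~\cite{HMS}. Their deformation is
commutative, so points and the structure sheaf still deform. We need
every nonzero coherent sheaf to be obstructed.

We do not decide whether the first implication displayed above can be
reversed. Our construction cannot give a counterexample to that, since
by Theorem~\ref{thm-ghost} it never has a strong generator.

Note that all categories and functors below are $\C$-linear, modules are
right modules unless we say otherwise, gradings are cohomological, and
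$W^{*}$ is the linear dual of $W$. Fibers, colimits and module objects
are formed in stable $\infty$-categories~\cite{HA}, while $\Hom$ means
maps in the homotopy category.

\section{Saturation and flat dimension}\label{sec-flat}

Let $E$ be a proper dg algebra, with derived category $\cat{D}(E)$. A
map in $\cat{D}(E)$ is a \textbf{ghost} if it is zero on cohomology, and
is \textbf{phantom} if its composite with every map from a compact
object is zero. Following~\cite{HL}, the \textbf{flat dimension} $\fdim
M$ is the least $n$ such that all composites of $n+1$ ghosts out of $M$
are phantom. The ghost dimension $\ghdim E$ is the least $n$ such that
all composites of $n+1$ ghosts out of compact objects are zero. Either
may be $\infty$.

The results of~\cite{HL} are stated for ring spectra, and apply to $E$
through its Eilenberg--MacLane ring spectrum. We use three of them. The
first is a form of the ghost lemma of Christensen~\cite{Christensen}.

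\begin{proposition}[{\cite[1.1, 2.2 and 2.8]{HL}}]\label{prop-HL}
\leavevmode
\begin{enumerate}
\item If $M$ is built from shifts of $E$ using sums, retracts and at
most $n$ cones, then every composite of $n+1$ ghosts out of $M$ is zero.
\item If $f$ is phantom, then $H^{*}(f\otimes_{E}L)=0$ for every left
module $L$.
\item $\ghdim E=\sup\fdim M$, as $M$ runs through all of $\cat{D}(E)$.
\end{enumerate}
\end{proposition}

If $\Perf E$ has a strong generator $A$, then $E$ is one too, since $A$
is built from $E$ in finitely many steps. Part~(1) then shows that
$\ghdim E<\infty$.

Call a module $M$ \textbf{finite} if $H^{*}M$ is finite-dimensional.
Compact modules are finite. Call $\Perf E$ \textbf{right saturated} if
its cohomological functors of finite type are representable. The
equivalence of the first two conditions below is well known.

\begin{proposition}\label{prop-finite}
Suppose $E$ is a proper dg algebra. The following are equivalent.
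\begin{enumerate}
\item $\Perf E$ is right saturated.
\item Every finite module is compact.
\item Every finite module has finite flat dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume~(1), and let $M$ be finite. The restriction of $\Hom(-,M)$ to
$\Perf E$ has finite type, so is represented by a compact $A$. By the
Yoneda lemma the isomorphism is induced by a map $A\to M$, which is an
isomorphism on cohomology. This proves~(2). Conversely, every
cohomological functor from $\Perf E$ to finite-dimensional vector spaces
is the restriction of $\Hom(-,M)$ for some
$M\in\cat{D}(E)$~\cite[Lemma~2.14]{CKN}. If the functor has finite type
then $M$ is finite, so~(2) implies~(1).

By Proposition~\ref{prop-HL}(1), condition~(2) implies~(3). Finally, let
$M=M_{0}$ be finite with $\fdim M\leq n$. Choose exact triangles
\[
A_{i}\to M_{i}\to M_{i+1}\to A_{i}[1]
\]
in which $A_{i}$ is a finite sum of shifts of $E$ and the first map is
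onto in cohomology. Each $M_{i}$ is finite and the middle maps are
ghosts, so the composite $g\colon M\to M_{n+1}$ is phantom. A finite
module $Y$ is the dual of the left module $Y^{*}$, and so
\[
\Hom(-,Y)\cong H^{0}(-\otimes_{E}Y^{*})^{*}.
\]
By Proposition~\ref{prop-HL}(2), this functor sends $g$ to zero. Taking
$Y=M_{n+1}$, we get $g=0$. Hence $M$ is a retract of the fiber of $g$,
which is built from $A_{0},\dotsc,A_{n}$ with $n$ cones. Thus $M$ is
compact.
\end{proof}

The last step also shows that $E$ is a strong generator if $\ghdim E$ is
finite. To deal with homological functors, we use the following lemma.

\begin{lemma}\label{lem-left}
Suppose $E$ is proper and $\Perf E$ is right saturated. If the right
module $E^{*}$ generates $\Perf E$ as a thick subcategory, then $\Perf
E$ is saturated.
\end{lemma}

\begin{proof}
Let $S=-\otimes_{E}E^{*}$, so that $\Hom(B,SA)\cong\Hom(A,B)^{*}$ for
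compact $A$. Then $SA$ is finite, and therefore compact. Applying the
duality twice shows that $S$ is fully faithful on $\Perf E$. Since $S$
is exact and idempotents split, its essential image is thick. This image
contains $SE=E^{*}$, so it is all of $\Perf E$. If $H$ is homological of
finite type, then $H^{*}$ is represented by some $SA$, and so
$H\cong\Hom(A,-)$.
\end{proof}

\section{Quotients by Hochschild classes}\label{sec-quotient}

Let $X$ be a connected smooth projective variety of dimension $d$, and
let $\cat{D}$ be its derived category of quasi-coherent sheaves. We
recall from~\cite{BVdB} that $\cat{D}$ has a compact generator $G$, that
its compact objects are the bounded complexes with coherent cohomology,
and that they form a saturated category.

Let $\cat{E}$ be the monoidal $\infty$-category of colimit-preserving
endofunctors of $\cat{D}$. The endomorphisms of the identity functor
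form an $\Etwo$-algebra $Z$, whose cohomology is
\[
\HH^{*}(X)=\Ext^{*}_{X\times X}(\cat{O}_{\Delta},\cat{O}_{\Delta})
\]
by~\cite{Toen}. Thus a class $w\in\HH^{2}(X)$ gives natural maps
$w_{V}\colon V[-2]\to V$ for $V\in\cat{D}$. In this section we fix $w$,
and we assume that $\HH^{3}(X)=0$.

To take a quotient by $w$, we need it to act coherently. Let $P=\C[t]$
be the commutative dg algebra with $t$ in degree $2$ and zero
differential.

\begin{lemma}\label{lem-action}
There is a map of $\Etwo$-algebras $P\to Z$ taking $t$ to $w$.
\end{lemma}

\begin{proof}
This is the usual argument with even cells. Give $t$ weight $1$. We
build weight-graded augmented $\Etwo$-algebras $P_{n}$, with maps
$P_{n}\to P$ that are equivalences in weights at most $n$. Take
$P_{0}=\C$. Let $C_{n}$ be the weight $n$ part of the cofiber of
$P_{n-1}\to P$, and form $P_{n}$ by attaching $\Etwo$-cells along
$C_{n}[-1]\to P_{n-1}$. Then $P=\colim P_{n}$, and $C_{n}$ is the weight
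$n$ part of the derived $\Etwo$-indecomposables of $P$.

It follows that $C_{n}[2]$ is the weight $n$ part of the twofold bar
construction on $P$; see~\cite[Section~13]{GKRW}. The first bar
construction $\C\otimes_{P}\C$ is exterior on a class of degree $1$ and
weight $1$. So the second is one-dimensional in each weight, and lies in
degree $0$. Hence $C_{n}\simeq\C[-2]$ for all $n\geq1$. In particular
$P_{1}$ is free on $t$, and we map it to $Z$ using $w$. The obstruction
to extending a map from $P_{n-1}$ to $P_{n}$ lies in $H^{3}Z=0$.
\end{proof}

Such a map determines a colimit-preserving monoidal functor from
$P$-modules to $\cat{E}$~\cite[Section~4.8.5]{HA}. So we can form
$B\otimes_{P}V$ for a $P$-module $B$ and $V\in\cat{D}$, and $t$ acts on
$V$ by $w_{V}$. Let $Q$ be the commutative $P$-algebra $P/t$, and let
$\cat{D}_{w}$ be the $\infty$-category of left $Q$-modules in $\cat{D}$.
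It is stable and presentable. The forgetful functor
$U\colon\cat{D}_{w}\to\cat{D}$ is conservative and preserves colimits,
and it has the left adjoint $F=Q\otimes_{P}-$. There is an exact
triangle
\begin{equation}\label{eq-w}
V[-2]\xrightarrow{w_{V}}V\to UFV\to V[-1].
\end{equation}
For $V=UM$ the middle map is a split monomorphism, so
\begin{equation}\label{eq-null}
w_{UM}=0\quad\text{for all }M\in\cat{D}_{w}.
\end{equation}

By adjunction, $F$ preserves compact objects and $FG$ is a compact
generator. Let $E_{w}$ be its dg algebra of endomorphisms. We identify
$\cat{D}_{w}$ with $\cat{D}(E_{w})$, so that the cohomology of the
module $M$ is $\Hom^{*}(G,UM)$.

\begin{proposition}\label{prop-basic}
The dg algebra $E_{w}$ is proper, and the following hold.
\begin{enumerate}
\item If $M$ is a finite module, then $UM$ is compact.
\item The module $E_{w}^{*}$ is compact and generates $\Perf E_{w}$ as a
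thick subcategory.
\item There is a natural endomorphism $u$ of the identity functor of
$\cat{D}_{w}$, commuting with shifts, and a natural exact triangle
\[
FUM\to M\xrightarrow{u}M\to FUM[1]
\]
whose first map is the counit.
\item The map $u$ is zero on every $FV$, and is a ghost on every $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq-w}, $UFG$ is compact, so $E_{w}$ is proper. Part~(1) is
Proposition~\ref{prop-finite}, applied to the endomorphisms of $G$.

Since $Q$ is a compact $P$-module, $U$ has the right adjoint
$Q^{\vee}\otimes_{P}-$, where $Q^{\vee}$ is the $P$-linear dual. Now
$Q^{\vee}$ is the fiber of $t\colon P\to P[2]$, so it is $Q[1]$ as a
$Q$-module. Thus the right adjoint of $U$ is $F[1]$. Serre duality on
$X$ then gives
\[
\Hom(FG,M)^{*}\cong\Hom(UM,G\otimes\omega_{X}[d])
\cong\Hom(M,F(G\otimes\omega_{X})[d+1]).
\]
So $E_{w}^{*}\simeq F(G\otimes\omega_{X})[d+1]$. As $G\otimes\omega_{X}$
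is also a compact generator of $\cat{D}$, we get~(2).

Each module $B$ over $\Lambda=Q\otimes_{P}Q$ is a $Q$-bimodule in
$P$-modules, and so gives an exact endofunctor $B\otimes_{Q}-$ of
$\cat{D}_{w}$. This construction is exact in $B$, and it takes the
multiplication $\Lambda\to Q$ to the counit. The Koszul resolution shows
that $\Lambda$ is exterior on one class of degree $1$. The fiber of
$\Lambda\to Q$ is therefore the $\Lambda$-module $Q[-1]$. Rotating, we
obtain an exact triangle $\Lambda\to Q\to Q\to\Lambda[1]$, which
proves~(3).

The counit is a split epimorphism when $M=FV$, so $u$ is zero there. By
naturality, $u$ kills every map from a shift of $FG$. This proves~(4).
\end{proof}

We study $u$ by means of a $t$-structure. We write $\cat{H}^{j}$ for
cohomology objects, both for this $t$-structure and for the standard one
on $\cat{D}$. Sheaves are always quasi-coherent.

\begin{proposition}\label{prop-heart}
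There is a $t$-structure on $\cat{D}_{w}$ such that
$M\in\cat{D}_{w}^{\geq0}$ if and only if $UM\in\cat{D}^{\geq0}$. Its
heart $\cat{A}$ is a Grothendieck category, the functors $\cat{H}^{j}$
preserve filtered colimits, and $F$ is $t$-exact. Furthermore:
\begin{enumerate}
\item For $N\in\cat{A}$, the kernel and cokernel of $u\colon N\to N$ are
$F\cat{H}^{0}UN$ and $F\cat{H}^{1}UN$. The other cohomology sheaves of
$UN$ are zero.
\item $F$ is an equivalence from sheaves to the objects of $\cat{A}$
killed by $u$.
\item Every $N\in\cat{A}$ is the union of its subobjects $\ker u^{n}$.
In particular, if $\ker u=0$ then $N=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The category $\cat{D}^{\leq0}$ is generated under colimits by a set of
objects. Let $\cat{D}_{w}^{\leq0}$ be the closure of their images by $F$
under colimits and extensions. This defines an accessible
$t$-structure~\cite[1.4.4.11]{HA}, and adjunction gives the description
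of $\cat{D}_{w}^{\geq0}$. That description shows that
$\cat{D}_{w}^{\geq0}$ is closed under filtered colimits, which gives the
claims about $\cat{A}$ and $\cat{H}^{j}$~\cite[1.3.5.23]{HA}. The
functor $F$ is right $t$-exact by construction, and left $t$-exact
by~\eqref{eq-w}.

For a sheaf $V$, the triangle~\eqref{eq-w} shows that
$V\to\cat{H}^{0}UFV$ is an isomorphism. So $F$ is fully faithful on
sheaves. Since $\cat{H}^{j}FUN=F\cat{H}^{j}UN$, part~(1) follows from
the long exact sequence of Proposition~\ref{prop-basic}(3). If $u$ kills
$N$, part~(1) gives $N\cong F\cat{H}^{0}UN$, and this finishes the proof
of~(2).

Because $u$ is a ghost, the colimit of
$N\xrightarrow{u}N\xrightarrow{u}\dotsb$ is zero in $\cat{D}_{w}$, and
hence in $\cat{A}$. Filtered colimits in $\cat{A}$ are exact, so the
kernel of the map from $N$ to this colimit is $\bigcup_{n}\ker u^{n}$.
This proves~(3).
\end{proof}

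We can now compute the ghost dimension. Thanks to
Proposition~\ref{prop-HL}(3), we do not have to exhibit any compact
objects, and may work at the generic point of $X$.

\begin{theorem}\label{thm-ghost}
For every $w$, we have $\ghdim E_{w}=\infty$.
\end{theorem}

\begin{proof}
Let $K$ be the function field of $X$. Pushing forward from the generic
point identifies $\cat{D}(K)$ with a full triangulated subcategory of
$\cat{D}$. Call its objects \textbf{generic}. Since $K$ is a field, a
generic object is the sum of its shifted cohomology sheaves, and these
are generic. If $V$ is generic, then so is $UFV$, by~\eqref{eq-w}.

We construct monomorphisms $N_{0}\to N_{1}\to\dotsb$ in $\cat{A}$ with
each $UN_{i}$ generic. Begin with the nonzero object $N_{0}=FK$. Given
$N_{i}$, let $C=\cat{H}^{1}UN_{i}$, and choose a map $s\colon C[-1]\to
UN_{i}$ inducing the identity on $\cat{H}^{1}$. Let $N_{i+1}$ be the
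cofiber of the adjoint map $FC[-1]\to N_{i}$. We get a short exact
sequence
\[
0\to N_{i}\to N_{i+1}\to FC\to0
\]
in $\cat{A}$, and $UN_{i+1}$ is generic. The composite of $s$ with
$UN_{i}\to UN_{i+1}$ is adjoint to zero. Hence
$\cat{H}^{1}UN_{i}\to\cat{H}^{1}UN_{i+1}$ is zero.

Let $N=\colim N_{i}$. Then $N$ is a nonzero object of $\cat{A}$ with
$\cat{H}^{1}UN=0$. By Proposition~\ref{prop-heart}(1), $u$ is an
epimorphism on $N$, so $u^{n}\neq0$ on $N$ for all $n$.

Write $N$ as a filtered colimit of compact objects $A_{\alpha}$, so that
$N=\colim\cat{H}^{0}A_{\alpha}$ in $\cat{A}$. A phantom endomorphism of
$N$ vanishes on each $\cat{H}^{0}A_{\alpha}$, and is therefore zero.
Thus $u^{n}$ is a composite of $n$ ghosts out of $N$ that is not
phantom. So $\fdim N=\infty$, and Proposition~\ref{prop-HL}(3) completes
the proof.
\end{proof}

Finite modules behave quite differently, provided that $w$ is well
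chosen. We say that $w$ is \textbf{obstructing} if $w_{V}\neq0$ for
every nonzero coherent sheaf $V$. Call an object of $\cat{A}$
\textbf{coherent} if it is $FV$ for a coherent sheaf $V$. Coherent
objects are compact. By Proposition~\ref{prop-heart}(2), they are
noetherian, and their subobjects and quotients are coherent.

\begin{lemma}\label{lem-nilpotent}
Suppose $w$ is obstructing and $N\in\cat{A}$. If the kernel and cokernel
of $u\colon N\to N$ are coherent, then $N$ is compact.
\end{lemma}

\begin{proof}
The images of the subobjects $\ker u^{n}$ exhaust the noetherian object
$N/uN$. So $N=uN+\ker u^{n}$ for some $n$. Applying $u^{n}$, we find
that $u$ is an epimorphism on $N'=u^{n}N$. By
Proposition~\ref{prop-heart}(1), $V=UN'$ is then a sheaf, and $FV$ is
the kernel of $u$ on $N'$. This is a subobject of the kernel of $u$ on
$N$, so $V$ is coherent. But $w_{V}=0$ by~\eqref{eq-null}. Hence $V=0$,
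and so $N'=0$.

Thus $N\supseteq uN\supseteq\dotsb\supseteq u^{n}N=0$ is a finite
filtration. Each of its subquotients is a quotient of $N/uN$, so is
coherent. Therefore $N$ is compact.
\end{proof}

\begin{theorem}\label{thm-saturated}
Suppose $w$ is obstructing. Then $\Perf E_{w}$ is saturated and has a
bounded $t$-structure.
\end{theorem}

\begin{proof}
Let $M$ be a finite module. By Proposition~\ref{prop-basic}, the sheaves
$\cat{H}^{j}UM$ are coherent, almost all of them are zero, and there are
exact sequences
\[
F\cat{H}^{j}UM\to\cat{H}^{j}M\xrightarrow{u}\cat{H}^{j}M\to
F\cat{H}^{j+1}UM.
\]
So the kernel and cokernel of $u$ on $\cat{H}^{j}M$ are coherent, and
Lemma~\ref{lem-nilpotent} shows that $\cat{H}^{j}M$ is compact. The
kernel vanishes for almost all $j$. By Proposition~\ref{prop-heart}(3),
so does $\cat{H}^{j}M$.

Now $M\in\cat{D}_{w}^{\geq a}$ for some $a$, since $UM$ is bounded. For
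large $b$, the truncation $\tau^{>b}M$ has no cohomology, so it lies in
$\cat{D}_{w}^{\geq j}$ for every $j$. It is then killed by $U$, so is
zero. Hence $M$ is built in finitely many steps from shifts of the
$\cat{H}^{j}M$. It follows that $M$ and all of its truncations are
compact. In particular, the $t$-structure restricts to a bounded one on
$\Perf E_{w}$. Proposition~\ref{prop-finite} shows that $\Perf E_{w}$ is
right saturated, and it is saturated by Lemma~\ref{lem-left} and
Proposition~\ref{prop-basic}(2).
\end{proof}

\section{K3 surfaces}\label{sec-K3}

It remains to find an obstructing class. Let $X$ be a projective K3
surface. The Hochschild--Kostant--Rosenberg isomorphism gives
\[
\HH^{3}(X)\cong H^{2}(X,T_{X})\oplus H^{1}(X,\wedge^{2}T_{X})
\cong H^{0}(X,\Omega^{1}_{X})^{*}\oplus H^{1}(X,\cat{O}_{X})=0,
\]
so the previous section applies.

\begin{proposition}\label{prop-K3}
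Suppose $X$ is a projective K3 surface. Then every $w\in\HH^{2}(X)$
outside a countable union of hyperplanes is obstructing.
\end{proposition}

\begin{proof}
Choose a trivialization of $\omega_{X}$. It identifies $\HH^{2}(X)$ with
$\Hom(\cat{O}_{\Delta},\Delta_{*}\omega_{X}[2])$, which Serre duality on
$X\times X$ pairs perfectly with $\HH_{0}(X)$. The Chern character
$\ch(V)\in\HH_{0}(X)$ of a compact $V$ is characterized by
\[
\langle w,\ch(V)\rangle=\Tr(w_{V})\quad\text{for all }w,
\]
where $\Tr\colon\Ext^{2}(V,V)\to\C$ is the Serre trace.
C\u{a}ld\u{a}raru proves that the Hochschild--Kostant--Rosenberg
isomorphism takes $\ch(V)$ to the usual Chern character in
$\bigoplus_{i}H^{i}(X,\Omega^{i}_{X})$~\cite[Theorem~4.5]{Cal}.

The usual Chern character lies in rational cohomology, so takes only
countably many values. It is nonzero on a nonzero coherent sheaf $V$,
because it determines the Hilbert polynomial. So the equations $\langle
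w,\ch(V)\rangle=0$, for such $V$, define countably many hyperplanes. If
$w$ lies on none of them, then each $w_{V}$ has nonzero trace.
\end{proof}

We collect our results in the following theorem. Part~(3) shows that the
example is also a new instance of the phenomenon found by
Efimov~\cite{Efimov}.

\begin{theorem}\label{thm-summary}
There is a proper dg algebra $E$ over $\C$ such that $\Perf E$ is
saturated and has a bounded $t$-structure, and yet the following hold.
\begin{enumerate}
\item $\ghdim E=\infty$, and $\Perf E$ has no strong generator.
\item $E$ is not smooth.
\item There is no fully faithful exact functor from $\Perf E$ to an
Ext-finite triangulated category with a strong generator.
\item $\Perf(E\otimes E^{\op})$ is not saturated, although $\Perf E$ and
$\Perf E^{\op}$ both are.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\C$ is uncountable, Proposition~\ref{prop-K3} provides an
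obstructing class $w$ on any projective K3 surface. Take $E=E_{w}$. The
first assertion is Theorem~\ref{thm-saturated}. Part~(1) follows from
Theorem~\ref{thm-ghost} and the remark after Proposition~\ref{prop-HL}.

If $E$ were smooth, the bimodule $E$ would be built from $E\otimes E$
with some number $n$ of cones. Tensoring with a compact module $M$, we
could build $M$ with $n$ cones from $M\otimes_{\C}E$, which is a finite
sum of shifts of $E$. This contradicts~(1), and so proves~(2).

Suppose $i\colon\Perf E\to\cat{T}$ is a functor as in~(3). For each
$B\in\cat{T}$ the functor $\Hom(i(-),B)$ has finite type, so is
representable. Thus $i$ has a right adjoint $r$, which is exact, and
$ri$ is isomorphic to the identity. Then $r$ takes a strong generator of
$\cat{T}$ to one of $\Perf E$, again contradicting~(1).

Finally, $\Perf E^{\op}$ is equivalent to the opposite of $\Perf E$, so
is saturated. The bimodule $E$ is finite, but by~(2) it is not compact.
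Part~(4) now follows from Proposition~\ref{prop-finite}.
\end{proof}

\end{document}
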